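\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\C}{{\mathcal C}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\1}{{\mathbf 1}}
\def\th{^{\text{th}}}

\title{Word Length and Stable Length in Cyclotomic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The growth series of $\Z[\zeta_m]$ counts elements by their word length with respect to the $m\th$ roots of unity. When $m$ has at most two odd prime divisors, word length equals the gauge of the cyclotomic polytope, which we call stable length. We determine how far apart the two lengths can be in general. For even $m$ with $k$ odd prime divisors, their largest ratio is $e^{\Theta(k)}$ as $k\to\infty$. Among all cyclotomic integers of stable length at most $N$, it is $e^{\Theta(\log N/\log\log N)}$. We also prove that computing word length is NP-hard as soon as three odd primes are allowed. The lower bounds rest on fractional packings of parity checks, which multiply under tensor products.
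\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a finite set that generates a lattice $\L$ as a monoid. The \emph{word length} of $\alpha\in\L$ is the least number of terms in a sum from $M$ that equals $\alpha$. Its \emph{stable length} is the least $t\ge0$ such that $\alpha$ lies in the $t\th$ dilate of the convex hull of $M$. The growth series of $(\L,M)$ enumerates $\L$ by the first length, and Ehrhart theory enumerates it by the second. Polyhedral computations of growth series depend on the agreement of the two.

Now let $\zeta_m:=e^{2\pi i/m}$, let $\L=\Z[\zeta_m]$, and let $M=\mu_m$ be the set of $m\th$ roots of unity, where $m\ge2$. The convex hull of $\mu_m$ in $\L\otimes\mathbb R$ is the \emph{cyclotomic polytope} $\C_m$. We write $\ell_m$ for word length and $\|\cdot\|_m$ for stable length. Thus
\[
\|\alpha\|_m=\min\Big\{\sum_{\eta\in\mu_m}x_\eta\ :\ x_\eta\in\Q_{\ge0},\ \sum_{\eta\in\mu_m}x_\eta\,\eta=\alpha\Big\}
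\]
for $\alpha\in\Q(\zeta_m)$, and $\ell_m(\alpha)$ is the same minimum over integers $x_\eta$. We measure their disagreement by
\[
\rho(m):=\sup_{0\ne\alpha\in\Z[\zeta_m]}\frac{\ell_m(\alpha)}{\|\alpha\|_m}\ \ge\ 1 .
\]
Beck and Ho\c{s}ten proved several conjectures of Parker \cite{parker} on the growth series of $\Z[\zeta_m]$ by means of the following result \cite[Section 3]{BH}.

\begin{theorem}[Beck--Ho\c{s}ten]\label{BHthm}
If $m$ has at most two odd prime divisors, then the matrix of vertices of $\C_m$, in a suitable lattice basis, is totally unimodular. Consequently $\rho(m)=1$.
\end{theorem}

They observed that total unimodularity fails for three odd primes, and they left open whether $\C_m$ can still be normal there. Normality would give $\ell_m=\lceil\|\cdot\|_m\rceil$, and it would make the growth series an Ehrhart-theoretic object for every $m$. Our first theorem shows that nothing of this kind holds, even up to a constant factor.

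\begin{theorem}\label{main}
There are absolute constants $c>1$ and $k_0$ with the following property. Let $m$ have exactly $k$ odd prime divisors.
\begin{enumerate}[{\rm (i)}]
\item If $k\ge k_0$, then $\rho(m)\ge c^{\,k}$.
\item If $m$ is even and $k\ge2$, then $\rho(m)\le2^{k-2}$.
\end{enumerate}
\end{theorem}

So for even $m$ the ball of radius $2^{k-2}n$ contains every lattice point of $n\,\C_m$, and the exponential factor cannot be avoided for any $m$ with many prime divisors.

For even $m$ neither length depends on $m$ (Corollary \ref{independent}), and we write $\ell(\alpha)$ and $\|\alpha\|$. Then $\ell(\alpha)$ is the least number of roots of unity, of any orders, with sum $\alpha$. This invariant goes back to Robinson \cite{robinson}; see \cite{bajpai} for a recent account. Loxton \cite{loxton} compared it with the largest modulus $H$ of a conjugate of $\alpha$, and proved $\ell(\alpha)\le H^2\exp\big((\log2+o(1))\log\ell(\alpha)/\log\log\ell(\alpha)\big)$. We obtain an analogue for stable length, together with a lower bound of the same shape.

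\begin{theorem}\label{uniform}
Let $R(N)$ be the supremum of $\ell(\alpha)/\|\alpha\|$ over all cyclotomic integers with $0<\|\alpha\|\le N$. There is an absolute constant $c'>0$ such that, as $N\to\infty$,
\[
\exp\Big(c'\,\frac{\log N}{\log\log N}\Big)\ \le\ R(N)\ \le\ \exp\Big((\log2+o(1))\,\frac{\log N}{\log\log N}\Big).
\]
\end{theorem}

Robinson asked how to tell whether a cyclotomic integer is a sum of a prescribed number of roots of unity. The question is decidable \cite{schinzel,loxton2}. We locate its complexity. The input consists of $m$, the $\phi(m)$ coordinates of $\alpha$ in the power basis, and an integer $n$.

\begin{theorem}\label{hardness}
Deciding whether $\ell_m(\alpha)\le n$ takes polynomial time when $m$ has at most two odd prime divisors. It is NP-complete for $m$ of the form $6pq$, where $p$ and $q$ are distinct primes greater than $3$.
\end{theorem}

Since $\|\alpha\|$ is the value of a linear program, Theorem \ref{uniform} still gives a polynomial-time approximation of $\ell(\alpha)$ within a factor $\ell(\alpha)^{o(1)}$.

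In Section \ref{arraysection} we describe cyclotomic integers by arrays. Section \ref{uppersection} contains the upper bounds, which are the easier half. In Section \ref{lowersection} we build an element on three primes whose word length exceeds its stable length for a reason that survives multiplication, and we deduce the lower bounds. Theorem \ref{hardness} is proved in Section \ref{hardsection}. Our bounds do not determine the base of the exponential in Theorem \ref{main}; Section \ref{conjsection} offers a conjecture. The construction needs large primes, so it says nothing about $m=105$, and we do not address palindromy of the coordinator polynomial.

Several ideas come from earlier work. The description of relations among roots of unity by a complete multipartite complex appears in \cite{martinreiner}. The factor $2$ per prime in our upper bound is the one met in the coboundary expansion of that complex \cite{dotterrerkahle}, and our induction on primes follows the pattern of \cite{loxton}. The set $\{u_1+u_2+u_3=0\}$ over $\F_2^2$ in Section \ref{lowersection} is the one with which Wagner and Wild \cite{wagnerwild} bound coboundary expansion from above. Families of cycles with small overlap were used by Audoux and Couvreur \cite{audouxcouvreur} to bound distances in tensor products of codes. Finally, De Loera and Onn \cite{deloeraonn} proved hardness results for three-way tables with fixed line sums. Our problem concerns arrays modulo lines, and we use a different reduction.

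\section{Cyclotomic Integers as Arrays}\label{arraysection}

We first record what happens to both lengths when $m$ is multiplied by a prime.

\begin{lemma}\label{oneprime}
Let $p$ be prime and $\alpha\in\Z[\zeta_{mp}]$.
\begin{enumerate}[{\rm (i)}]
\item If $p\mid m$, write $\alpha=\sum_{i=0}^{p-1}\alpha_i\zeta_{mp}^i$ with $\alpha_i\in\Z[\zeta_m]$. Then
\[
\ell_{mp}(\alpha)=\sum_i\ell_m(\alpha_i),\qquad \|\alpha\|_{mp}=\sum_i\|\alpha_i\|_m .
\]
\item If $p\nmid m$, write $\alpha=\sum_{i=0}^{p-1}\alpha_i\zeta_p^i$ with $\alpha_i\in\Z[\zeta_m]$. Then
\[
\ell_{mp}(\alpha)=\min_{\beta\in\Z[\zeta_m]}\sum_i\ell_m(\alpha_i-\beta),\qquad
\|\alpha\|_{mp}=\min_{\beta\in\Q(\zeta_m)}\sum_i\|\alpha_i-\beta\|_m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=\zeta_{mp}$ in case (i) and $\xi=\zeta_p$ in case (ii). Each element of $\mu_{mp}$ is uniquely $\eta\,\xi^i$ with $\eta\in\mu_m$ and $0\le i<p$. The minimal polynomial of $\xi$ over $\Q(\zeta_m)$ is $x^p-\zeta_m$ in case (i) and $1+x+\dots+x^{p-1}$ in case (ii). So the $\alpha_i$ are unique in the first case, and unique up to a common summand in the second. Now group the terms of a representation of $\alpha$ according to $i$.
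\end{proof}

\begin{corollary}\label{independent}
If $m$ is even, $m\mid m'$, and $\alpha\in\Z[\zeta_m]$, then $\ell_{m'}(\alpha)=\ell_m(\alpha)$ and $\|\alpha\|_{m'}=\|\alpha\|_m$.
\end{corollary}

\begin{proof}
We may assume $m'=mp$, and apply Lemma \ref{oneprime} with $\alpha_0=\alpha$ and all other $\alpha_i=0$. Case (i) is immediate. In case (ii), $-1\in\mu_m$ gives $\ell_m(\alpha-\beta)+\ell_m(-\beta)\ge\ell_m(\alpha)$, so $\beta=0$ is optimal. The same argument applies to stable length.
\end{proof}

In particular $\ell_m\ge\ell$ and $\|\cdot\|_m\ge\|\cdot\|$ for every $m$, even or odd.

Let $n=p_1\cdots p_r$ be odd and squarefree, and let $X=\Z/p_1\times\dots\times\Z/p_r$. We call the elements of $X$ \emph{cells}. A \emph{line} is a set of cells obtained by fixing all coordinates but one. For a cell $v$ put $\zeta^v:=\zeta_{p_1}^{v_1}\cdots\zeta_{p_r}^{v_r}$. An array $y:X\to\Z$ \emph{represents} the element $\sum_v y(v)\zeta^v$.

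\begin{lemma}\label{arrays}
The arrays that represent $0$ are the integer combinations of indicator functions of lines. For $\alpha\in\Z[\zeta_n]$, the length $\ell(\alpha)$ is the minimum of $\sum_v|y(v)|$ over the arrays $y$ that represent $\alpha$.
\end{lemma}

\begin{proof}
We have $\Z[\zeta_n]=\bigotimes_i\Z[\zeta_{p_i}]$ and $\Z[\zeta_p]=\Z^p/\Z(1,\dots,1)$, which gives the first claim. The second holds because $\ell=\ell_{2n}$ and $\mu_{2n}=\{\pm\zeta^v:v\in X\}$.
\end{proof}

Thus an array that does not depend on one of the coordinates represents $0$.

\section{Upper Bounds}\label{uppersection}

The optimal $\beta$ for stable length in Lemma \ref{oneprime}(ii) need not be a lattice point. We replace it by the nearest $\alpha_j$.

\begin{lemma}\label{rounding}
Let $m$ be even, let $p\nmid m$ be prime, let $\alpha\in\Z[\zeta_{mp}]$, and put $D=\|\alpha\|$. There are $\gamma_1,\dots,\gamma_{p-1}\in\Z[\zeta_m]$ and real numbers $\delta,a_1,\dots,a_{p-1}$ such that $0\le\delta\le D/p$ and
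\[
\ell(\alpha)\le\sum_i\ell(\gamma_i),\qquad \|\gamma_i\|\le a_i,\qquad a_i\ge2\delta,\qquad \sum_ia_i=D+(p-2)\delta .
\]
\end{lemma}

\begin{proof}
Write $\alpha=\sum_i\alpha_i\zeta_p^i$, and choose $\beta\in\Q(\zeta_m)$ such that the numbers $d_i=\|\alpha_i-\beta\|$ add up to $D$. Let $\delta=d_j$ be the smallest of them. For the $p-1$ indices $i\ne j$ take $\gamma_i=\alpha_i-\alpha_j$ and $a_i=d_i+\delta$. The first inequality is Lemma \ref{oneprime}(ii) with $\alpha_j$ in place of $\beta$. The second is the triangle inequality, since $\|\cdot\|$ is symmetric. The remaining claims are clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Let $m$ be even. If $p\mid m$, then $\rho(mp)\le\rho(m)$ by Lemma \ref{oneprime}(i). If $p\nmid m$, then Lemma \ref{rounding} gives $\ell(\alpha)\le\rho(m)\sum_ia_i\le2\rho(m)\|\alpha\|$, so $\rho(mp)\le2\rho(m)$. Start from $\rho(2p_1p_2)=1$, which holds by Theorem \ref{BHthm}, and adjoin the remaining prime factors one at a time.
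\end{proof}

For large primes, the factor $2$ can be traded for a small increase in the exponent. Let $\pi(P)$ be the number of primes up to $P$.

\begin{proposition}\label{exponent}
Let $P\ge3$ and $\tau=\log2/\log(P/2)$. Every cyclotomic integer $\alpha$ satisfies
\[
\ell(\alpha)\le2^{\pi(P)}\,\|\alpha\|^{1+\tau}.
\]
\end{proposition}

\begin{proof}
Every conjugate of $\alpha$ has modulus at most $\|\alpha\|$. If $\alpha\ne0$, the product of the conjugates is a nonzero integer, so $\|\alpha\|\ge1$. By Theorems \ref{BHthm} and \ref{main}(ii), the claim therefore holds in $\Z[\zeta_m]$ when $m$ is even and has no prime divisor above $P$.

It remains to pass from an even $m$ to $mp$, where $p>P$. If $p\mid m$, use Lemma \ref{oneprime}(i) and the superadditivity of $x^{1+\tau}$. If $p\nmid m$, Lemma \ref{rounding} reduces the claim to
\[
\sum_ia_i^{1+\tau}\le D^{1+\tau}.
\]
By convexity, the left side is largest when $p-2$ of the $a_i$ equal $2\delta$ and the last one equals $D-(p-2)\delta$. Since $(2\delta)^\tau\le(2D/p)^\tau\le D^\tau/2$, it is at most
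\[
\big(D-(p-2)\delta\big)D^\tau+(p-2)\,2\delta\cdot\tfrac12D^\tau=D^{1+\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{uniform}]
Proposition \ref{exponent} gives $R(N)\le2^{\pi(P)}N^\tau$. Take $P=\log N/\log\log N$. Then $\pi(P)=O\big(\log N/(\log\log N)^2\big)$ and $\tau=(\log2+o(1))/\log\log N$.
\end{proof}

\section{Parity Checks and Lower Bounds}\label{lowersection}

Stable length is submultiplicative. So we look for an element whose word length exceeds its stable length, with a certificate for the word length that is multiplicative. Linear programming duality cannot supply one, since it only sees stable length. We work modulo $2$ instead.

\begin{definition}\rm
Let $X$ be a product of finite sets and $y:X\to\Z$. A \emph{check} is a subset $C\subseteq X$ that meets every line in an even number of cells. It is \emph{odd} for $y$ if $\sum_{v\in C}y(v)$ is odd. Given $w:X\to\mathbb R_{>0}$, a \emph{$w$-packing} for $y$ is an assignment of weights $\lambda_C\ge0$ to the odd checks such that $\sum_C\lambda_C\1_C\le w$. Its \emph{value} is $\sum_C\lambda_C$. A \emph{packing} is a $w$-packing with $w=1$.
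\end{definition}

\begin{lemma}\label{packing}
\begin{enumerate}[{\rm (i)}]
\item If $y$ represents $\alpha$ and has a packing of value $V$, then $\ell(\alpha)\ge V$.
\item If arrays $y$ on $X$ and $y'$ on $X'$ have packings of values $V$ and $V'$, then the array $y\otimes y'$ on $X\times X'$ has a packing of value $VV'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z$ be any array that represents $\alpha$. By Lemma \ref{arrays}, a check that is odd for $y$ is odd for $z$, so $z$ does not vanish on it. Hence
\[
\sum_v|z(v)|\ \ge\ \sum_C\lambda_C\sum_{v\in C}|z(v)|\ \ge\ V .
\]
(ii) If $C$ and $C'$ are odd checks for $y$ and $y'$, then $C\times C'$ is an odd check for $y\otimes y'$. Give it the weight $\lambda_C\lambda'_{C'}$.
\end{proof}

Our basic example lives on $G^3$, where $G=\F_2^2$. Let
\[
S:=\{u\in G^3:\ u_1+u_2+u_3=0\}.
\]
Write $u_i=(a_i,b_i)$ with $a_i,b_i\in\{0,1\}\subset\Z$, and put
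\[
F(u):=(1+a_1+a_2+a_3)(1+b_1+b_2+b_3),\qquad y_0:=\tfrac12(\1_S-F).
\]
The integer $F(u)$ is odd exactly when $u\in S$, so $y_0$ is an integer array. Moreover, $F$ is a sum of integer arrays that each depend on at most two of $u_1,u_2,u_3$.

A \emph{box} is a set $\prod_{i=1}^3\{u_i,u_i+d_i\}$, where the $d_i\in G$ are nonzero and exactly two of them are equal. We call $(d_1,d_2,d_3)$ its \emph{type}. There are $18$ types, and the $8$ boxes of each type partition $G^3$.

\begin{lemma}\label{boxes}
Every box is an odd check for $y_0$. There is also an odd check $C_0$ for $y_0$ that is disjoint from $S$.
\end{lemma}

\begin{proof}
A line meets a box in $0$ or $2$ cells. Suppose that $d_1=d_2\ne d_3$, and write the cells of the box as $(u_i+t_id_i)_i$ with $t\in\{0,1\}^3$. Their coordinate sums are
\[
u_1+u_2+u_3+(t_1+t_2)d_1+t_3d_3 .
\]
Since $d_1,d_3$ is a basis of $G$, exactly two cells lie in $S$, and they have the same sign $(-1)^{t_1+t_2+t_3}$. Take the alternating sum over the box with these signs. It is $\pm2$ for $\1_S$ and $0$ for $F$, hence $\pm1$ for $y_0$. So the box is odd.

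Now let $d\ne e$ be nonzero elements of $G$. The table lists three boxes and their cells in $S$.
\[
\begin{array}{l|l}
\{0,d\}\times\{0,d\}\times\{0,e\} & (0,0,0),\ (d,d,0)\\
\{0,d\}\times\{0,e\}\times\{0,d\} & (0,0,0),\ (d,0,d)\\
\{d,d+e\}\times\{0,d\}\times\{0,d\} & (d,d,0),\ (d,0,d)
\end{array}
\]
Let $C_0$ be their symmetric difference. It is a check, it is odd because there are three boxes, and it misses $S$.
\end{proof}

With $w=1$, the boxes give a $w$-packing of value $8=|S|/2$ that uses the full capacity of every cell, and no room is left for $C_0$. We make room by a perturbation of $w$. It must be a product of functions of the three coordinates, so that it can be realized by repeating coordinates.

Fix two distinct nontrivial characters $\chi_1,\chi_2:G\to\{\pm1\}$, let $\varepsilon=1/120$, and put
\[
\omega:=1-\varepsilon\chi_1-\varepsilon\chi_2,\qquad w(u):=\omega(u_1)\,\omega(u_2)\,\omega(u_3).
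\]

\begin{proposition}\label{smallexample}
We have $\frac12\sum_{u\in S}w(u)=8-16\varepsilon^3$, and $y_0$ has a $w$-packing of value $8-14\varepsilon^3$.
\end{proposition}

\begin{proof}
Expand $w$ into $27$ multiples of characters $\psi_1\otimes\psi_2\otimes\psi_3$ with $\psi_i\in\{1,\chi_1,\chi_2\}$. The sum of such a character over $S$ is $16$ if $\psi_1=\psi_2=\psi_3$, and $0$ otherwise. Hence $\sum_Sw=16(1-2\varepsilon^3)$.

Let $g$ be the function obtained from this expansion by replacing each of the two terms $-\varepsilon^3\chi_j\otimes\chi_j\otimes\chi_j$ with the constant $-\varepsilon^3$. Then
\[
w(u)-g(u)=\varepsilon^3\big(2-(\chi_1+\chi_2)(u_1+u_2+u_3)\big).
\]
This is $0$ on $S$ and at least $2\varepsilon^3$ off $S$. Therefore
\begin{equation}\label{room}
g+2\varepsilon^3\1_{C_0}\le w .
\end{equation}

We claim that $g$ is a nonnegative combination of indicator functions of boxes. Write $g=1+\sum_\psi c_\psi\psi$, where $\sum_\psi|c_\psi|=(1+2\varepsilon)^3-1$. In each $\psi=\psi_1\otimes\psi_2\otimes\psi_3$ that occurs, at most two distinct nontrivial characters appear, and none appears three times. So there is a type $(d_1,d_2,d_3)$ with $\psi_i(d_i)=1$ for all $i$: the choice of $d_i$ is forced when $\psi_i\ne1$ and free otherwise. Thus $\psi=\sum\pm\1_B$, summed over the $8$ boxes $B$ of that type. Also $1=\frac1{18}\sum\1_B$, summed over all boxes. It follows that $g=\sum_B\lambda_B\1_B$ with
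\[
\lambda_B\ \ge\ \tfrac1{18}-\big((\tfrac{61}{60})^3-1\big)\ >\ 0 .
\]

Each box has $8$ cells and $g$ has mean $1-2\varepsilon^3$ on the $64$ cells of $G^3$. So $\sum_B\lambda_B=8-16\varepsilon^3$. By Lemma \ref{boxes} and \eqref{room}, we may add $C_0$ with weight $2\varepsilon^3$.
\end{proof}

Next we transfer the example to three primes.

\begin{proposition}\label{block}
There are constants $\theta>1$ and $P_0\ge2$ with the following property. For any distinct primes $p_1,p_2,p_3>P_0$, there are an integer array $y$ on $X=\prod_i\Z/p_i$ and a nonempty set $T\subseteq X$ such that
\begin{enumerate}[{\rm (i)}]
\item the element $\alpha$ represented by $y$ satisfies $2\alpha=\sum_{v\in T}\zeta^v$, and
\item $y$ has a packing of value at least $\theta\,|T|/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The four values of $\omega$ are positive and add up to $4$. Choose surjections $f_i:\Z/p_i\to G$ whose fiber over each $a\in G$ has $\omega(a)p_i/4+O(1)$ elements. Let $f:X\to G^3$ be their product, and put $y=y_0\circ f$ and $T=f^{-1}(S)$. The array $F\circ f$ represents $0$ by Lemma \ref{arrays}, which proves (i).

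Let $n(u)=|f^{-1}(u)|$, and let $\sigma_-$ and $\sigma_+$ be the minimum and the maximum of $n(u)/w(u)$. Then $\sigma_+/\sigma_-\to1$ as $\min p_i\to\infty$, and
\[
|T|/2\le\sigma_+(8-16\varepsilon^3).
\]
Choose sections $s_i:G\to\Z/p_i$ of the $f_i$ independently and uniformly at random, and let $s:G^3\to X$ be their product. A line of $X$ meets $s(G^3)$ either in the empty set or in the image of a line. So if $C$ is an odd check for $y_0$, then $s(C)$ is an odd check for $y$. A given cell above $u$ lies in $s(C)$ with probability $\1_C(u)/n(u)$.

Take the $w$-packing $(\lambda_C)$ of Proposition \ref{smallexample}. For each $C$ and $s$, add the weight $\sigma_-\lambda_C\Pr(s)$ to the check $s(C)$. The total weight on a cell above $u$ is at most $\sigma_-w(u)/n(u)\le1$. We thus have a packing of value $\sigma_-(8-14\varepsilon^3)$. Any $\theta$ with $1<\theta<(8-14\varepsilon^3)/(8-16\varepsilon^3)$ works once $P_0$ is large enough.
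\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Among the prime divisors of $m$ that exceed $P_0$, choose $t=\lfloor(k-\pi(P_0))/3\rfloor$ disjoint triples, and let $n$ be the product of these $3t$ primes. Proposition \ref{block} gives $y_j$, $T_j$, and $\alpha_j$ for the $j\th$ triple. Put
\[
\alpha=\alpha_1\cdots\alpha_t\in\Z[\zeta_n],\qquad A=\prod_j\frac{|T_j|}2\le n .
\]
Since $2^t\alpha$ is a sum of $\prod_j|T_j|$ elements of $\mu_m$, we have $\|\alpha\|_m\le A$. On the other hand, $\alpha$ is represented by $y_1\otimes\dots\otimes y_t$. Lemma \ref{packing} gives
\[
\ell_m(\alpha)\ge\ell(\alpha)\ge\theta^tA .
\]
In particular $\alpha\ne0$, and $\rho(m)\ge\theta^t$. For large $k$ we have $t\ge k/4$, so $c=\theta^{1/4}$ will do.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{uniform}]
Let $m$ be the product of the primes up to $P=\frac12\log N$. Then $m\le4^P\le N$, and $m$ has $k\gg\log N/\log\log N$ odd prime divisors. The element $\alpha$ of the previous proof satisfies $0<\|\alpha\|\le N$ and $\ell(\alpha)/\|\alpha\|\ge c^{\,k}$.
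\end{proof}

\begin{remark}\rm
In Proposition \ref{block} we have $|T|\gg p_1p_2p_3$. So three large primes already give $\ell_m(\alpha)-\|\alpha\|_m\gg p_1p_2p_3$ for every multiple $m$ of $p_1p_2p_3$. In particular, $\C_m$ is not normal for such $m$.
\end{remark}

\section{The Complexity of Word Length}\label{hardsection}

In the \emph{three-terminal cut problem} we are given a simple graph $\Gamma$ with three distinguished vertices $t_1,t_2,t_3$. We ask for the least number $\kappa$ of edges whose removal separates these vertices from each other. Deciding whether $\kappa$ is at most a given number is NP-complete \cite{multiterminal}. We may assume that $\Gamma$ has an edge and that no edge joins two terminals.

Write $\xi=\zeta_6$ and $h=\ell_6$. Thus $h$ is the distance from $0$ in the triangular lattice $\Z[\xi]$. Let $p$ and $q$ be distinct primes greater than $3$. An array $(\alpha_{ij})\in\Z[\xi]^{p\times q}$ represents $\alpha=\sum\alpha_{ij}\zeta_p^i\zeta_q^j$, and as in Lemma \ref{arrays},
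\begin{equation}\label{labeling}
\ell_{6pq}(\alpha)=\min_{a_i,\,b_j\in\Z[\xi]}\ \sum_{i,j}h(\alpha_{ij}-a_i-b_j).
\end{equation}
We first encode $\Gamma$ in some of the cells, and then fill the others so that they contribute a constant. Call an element of $\Z[\xi]$ \emph{small} if it is $0$ or lies in $\mu_6$.

Let $(z_1,z_2,z_3)=(0,1,\xi)$; these points have mutual distance $1$. Let $I$ consist of the nonterminal vertices of $\Gamma$ and one further element $o$, and let $J$ be the set of edges. For each edge $e$ and each endpoint $v$ of $e$, we declare one cell of $I\times J$ \emph{active}. If $v$ is not a terminal, it is the cell $(v,e)$, with entry $\alpha_{ve}=0$. If $v=t_s$, it is the cell $(o,e)$, with entry $\alpha_{oe}=-z_s$.

\begin{lemma}\label{active}
The minimum of $\sum h(\alpha_{ij}-a_i-b_j)$, summed over the active cells, equals $\kappa$. It is attained with all $a_i$ and $b_j$ small.
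\end{lemma}

\begin{proof}
Place each nonterminal vertex $v$ at $x_v=a_v$, the terminal $t_s$ at $x_{t_s}=a_o+z_s$, and each edge $e$ at $x_e=-b_e$. The sum becomes
\[
\sum_{e=\{u,v\}}\big(h(x_e-x_u)+h(x_e-x_v)\big).
\]
An edge with $x_u\ne x_v$ contributes at least $1$, and removing all such edges separates the terminals. So the sum is at least $\kappa$.

Conversely, take an optimal cut and set $a_o=0$. Place the component of $t_s$ at $z_s$, all other components at $z_1$, and each edge at one of its endpoints. The sum is then at most $\kappa$, and all $a_i$ and $b_j$ are small.
\end{proof}

\begin{lemma}\label{passive}
Let $K$ be a rectangle of cells with at least two rows and two columns. One can choose entries $\alpha_{ij}$ on $K$, with $h(\alpha_{ij})=4$, such that
\[
\sum_{(i,j)\in K}h(\alpha_{ij}-a_i-b_j)\ge4|K|
\]
for all $a_i,b_j\in\Z[\xi]$, with equality when all $a_i$ and $b_j$ are small.
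\end{lemma}

\begin{proof}
For $\eta\in\mu_6$ let
\[
L_\eta(z)=\tfrac23\operatorname{Re}\big(z\,\overline{\eta(1+\xi)}\big).
\]
This linear form equals $1$ on the edge $[\eta,\eta\xi]$ of the hexagon $\C_6$. So $h\ge L_\eta$, with equality on the cone spanned by $\eta$ and $\eta\xi$. The formula is also additive in $\eta$.

Every $r\ge2$ is a sum of $2$'s and $3$'s, so there are $r$ elements of $\mu_6$ with sum $0$. Choose such families $(\eta_i)$ for the rows of $K$ and $(\eta'_j)$ for its columns, and put
\[
\eta_{ij}=\eta_i\eta'_j,\qquad\alpha_{ij}=2\eta_{ij}(1+\xi).
\]
The forms $L_{\eta_{ij}}$ add up to $0$ along each row and each column. Hence
\[
\sum_Kh(\alpha_{ij}-a_i-b_j)\ge\sum_KL_{\eta_{ij}}(\alpha_{ij}-a_i-b_j)=\sum_KL_{\eta_{ij}}(\alpha_{ij})=4|K| .
\]
In the basis $\eta_{ij},\eta_{ij}\xi$, the entry $\alpha_{ij}$ has coordinates $(2,2)$, while a small element has coordinates in $\{0,\pm1\}$. So for small $a_i$ and $b_j$, the point $\alpha_{ij}-a_i-b_j$ stays in the cone, and equality holds.
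\end{proof}

\begin{proof}[Proof of Theorem \ref{hardness}]
If $m$ has at most two odd prime divisors, then $\ell_m(\alpha)$ is the value of a linear program by Theorem \ref{BHthm}. In general the problem is in NP: the multiplicities $x_\eta$ form a certificate, which is verified by a division by the cyclotomic polynomial.

For hardness, choose distinct primes $p\ge2|I|+2$ and $q\ge2|J|+2$, both greater than $3$. By Bertrand's postulate they can be found in polynomial time and have polynomial magnitude. Label $2|I|$ of the $p$ rows by two copies of $I$, and $2|J|$ of the $q$ columns by two copies of $J$. Each cell of $I\times J$ now gives a $2\times2$ block. If the cell is active, copy its entry into all four cells of the block.

The $U$ remaining cells split into rectangles with both sides at least $2$. These are the blocks of the inactive cells, the unlabeled rows with all columns, and the labeled rows with the unlabeled columns. Fill each rectangle according to Lemma \ref{passive}, and let $\alpha$ be the element represented by the full array.

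The active cells form four copies of the configuration in Lemma \ref{active}. So every choice of $a_i$ and $b_j$ in \eqref{labeling} costs at least $4\kappa+4U$. This cost is attained if we use the small optimal values on both copies of $I$ and $J$, and $0$ on the unlabeled rows and columns. Therefore
\[
\ell_{6pq}(\alpha)=4\kappa+4U .
\]
The coordinates of $\alpha$ in the power basis are computable in polynomial time, and the reduction is complete.
\end{proof}

\section{A Conjecture on the Base}\label{conjsection}

The constant $c$ produced in Section \ref{lowersection} is very close to $1$. We expect that the upper bound is the truth when the primes are large.

\begin{conjecture}
The supremum of $\rho(m)$ over all even $m$ with $k$ odd prime divisors is $2^{k-o(k)}$.
\end{conjecture}

Here is some evidence. Let $G=\F_2^{k-1}$, and let $S\subset G^k$ be the Wagner--Wild set $\{u_1+\dots+u_k=0\}$. Write $u_i=(a_{ij})_j$ with $a_{ij}\in\{0,1\}$, and put $F=\prod_{j=1}^{k-1}(1+\sum_ia_{ij})$. As before, $F\equiv\1_S\pmod2$, and each term of $F$ misses one of the $k$ coordinates. So the integer array $\frac12(\1_S-F)$ is equivalent, modulo real combinations of lines, to $\frac12\1_S$. The latter has mean absolute value $2^{-k}$.

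Let $y$ be any integer array in the same class. Then $W=\1_S-2y$ is a combination of lines, and it is odd on $S$. By successive averaging, $W$ is an orthogonal sum $W_1+\dots+W_k$, where $W_i$ does not depend on $u_i$. The set $S$ meets every line exactly once, so $W_i^2$ has the same mean on $S$ as on $G^k$. The Cauchy--Schwarz inequality gives
\[
1\le\operatorname{mean}_S W^2\le k\operatorname{mean}_{G^k}W^2 .
\]
Hence $y$ has mean square at least $(1-o(1))/4k$. A lower bound $2^{-o(k)}$ for the mean absolute value of $y$ would prove the conjecture, after a transfer to large primes. We have not been able to obtain such a bound.

\begin{thebibliography}{99}

\bibitem{audouxcouvreur} B.~Audoux and A.~Couvreur, \emph{On tensor products of CSS codes}, Ann. Inst. Henri Poincar\'e D \textbf{6} (2019), 239--287.

\bibitem{bajpai} J.~Bajpai, S.~Das, K.~S. Kedlaya, N.~H. Le, M.~Lee, A.~Leudi\`ere, and J.~Mello, \emph{The exceptional set in Cassel's theorem on small cyclotomic integers}, arXiv:2510.20435.

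\bibitem{BH} M.~Beck and S.~Ho\c{s}ten, \emph{Cyclotomic polytopes and growth series of cyclotomic lattices}, Math. Res. Lett. \textbf{13} (2006), 607--622.

\bibitem{multiterminal} E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis, \emph{The complexity of multiterminal cuts}, SIAM J. Comput. \textbf{23} (1994), 864--894.

\bibitem{deloeraonn} J.~De~Loera and S.~Onn, \emph{The complexity of three-way statistical tables}, SIAM J. Comput. \textbf{33} (2004), 819--836.

\bibitem{dotterrerkahle} D.~Dotterrer and M.~Kahle, \emph{Coboundary expanders}, J. Topol. Anal. \textbf{4} (2012), 499--514.

\bibitem{loxton} J.~H. Loxton, \emph{On the maximum modulus of cyclotomic integers}, Acta Arith. \textbf{22} (1972), 69--85.

\bibitem{loxton2} J.~H. Loxton, \emph{On two problems of R. M. Robinson about sums of roots of unity}, Acta Arith. \textbf{26} (1974), 159--174.

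\bibitem{martinreiner} J.~L. Martin and V.~Reiner, \emph{Cyclotomic and simplicial matroids}, Israel J. Math. \textbf{150} (2005), 229--240.

\bibitem{parker} M.~G. Parker, \emph{Conjectures on the size of constellations constructed from direct sums of PSK kernels}, Lecture Notes in Comput. Sci., vol.~1719, Springer, 1999, 420--429.

\bibitem{robinson} R.~M. Robinson, \emph{Some conjectures about cyclotomic integers}, Math. Comp. \textbf{19} (1965), 210--217.

\bibitem{schinzel} A.~Schinzel, \emph{On sums of roots of unity (solution of two problems of R. M. Robinson)}, Acta Arith. \textbf{11} (1966), 419--432.

\bibitem{wagnerwild} U.~Wagner and P.~Wild, \emph{Coboundary expansion, equivariant overlap, and crossing numbers of simplicial complexes}, Israel J. Math. \textbf{256} (2023), 675--717.

\end{thebibliography}

\end{document}
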